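\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Bogolyubov's lemma in many variables:\\ three counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Abstract
\end{center}

{\it\small
For every $k$ and $\lambda>0$ we construct a dense set $A\subseteq\Z_N$ whose density on large regular Bohr sets of dimension $d$ increases by a factor of at most $e^{\lambda d}$, although $kA$ has density at most $\lambda$. The set $kA$ is also far from invariant under every such Bohr set of dimension at most $\lambda^{-1}\log(N/|A|)$. Finally, we disprove a conjecture of Schoen and Shkredov on Bohr sets of popular sums, for any number of summands.
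}

\section{Introduction}

Roth \cite{Roth} showed that a subset of $\{1,\dots,N\}$ with no nontrivial solution to $x+y=2z$ has density $o(1)$, and Behrend \cite{Behrend} found such sets of density $\exp(-C\sqrt{\log N})$. Schoen and Shkredov \cite{SS} obtained an upper bound of Behrend's shape, $\exp(-(\log N)^{1/6-o(1)})$, for every equation
\begin{equation}\label{e}
a_1x_1+\dots+a_kx_k=0
\end{equation}
in $k\ge6$ variables which is invariant, meaning that $\sum a_i=0$. Schoen and Sisask \cite{SchoenSisask} reached four variables, and Kelley and Meka \cite{KM} reached three; see also \cite{BS,Raghavan}.

The argument of \cite{SS} combines the density increment method with Bogolyubov's lemma. Write $\alpha$ for the density of $A$ and $L=\log(2/\alpha)$. Sanders \cite{Sanders} proved that $2A-2A$ contains a Bohr set of dimension $O(L^4)$. This was recently lowered to $O(L^3)$ by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}, and in $\F_2^n$ the bound $O(L^2)$ is known with more summands \cite{HKL,PRS}. The polynomial Bogolyubov conjecture predicts $O(L)$ for some fixed number of summands. Unlike the polynomial Freiman--Ruzsa conjecture in $\F_2^n$ \cite{GGMT}, it is open.

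There are three natural stronger statements that one might try to prove instead, in the hope that a large fixed number $k$ of variables makes them true.
\begin{itemize}
\item[(A)] If $kA$ does not fill most of the group, then $A$ has a density increment by a factor $e^{\Omega(d)}$ on a Bohr set of some dimension $d\ge1$.
\item[(B)] The set $kA$ is nearly invariant under a Bohr set of dimension $O(L)$.
\item[(C)] There is a large Bohr set of small dimension all of whose elements have at least a constant fraction of the average number of representations in $kA-kA$.
\end{itemize}
In $\F_2^n$ each of (A) and (B) would imply the conjecture in a few lines (see Section \ref{sec:PFR}). A precise form of (C), with $k=2$, is Conjecture 7.2 of \cite{SS}. The aim of this paper is to show that all three statements are false for every $k$.

\begin{theorem}\label{t:main}
Let $k\ge2$, let $a_1,\dots,a_k$ be nonzero integers and let $0<\lambda<1$. There is $c>0$ such that for every sufficiently large prime $N$ there is a set $A\subseteq\Z_N$ of density $\alpha\ge c$ with the following properties. Put $S=a_1\cdot A+\dots+a_k\cdot A$, and let $B$ be any regular Bohr set of dimension $d$ and radius at least $N^{-c}$. Then
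\begin{equation}\label{main1}
|A\cap(x+B)|\le e^{\lambda d}\alpha|B|\qquad\text{for all }x\in\Z_N,
\end{equation}
and, provided that $d\le\lambda^{-1}\log(1/\alpha)$,
\begin{equation}\label{main2}
|\{(s,b)\in S\times B:\ s+b\in S\}|\le\lambda|S||B|.
\end{equation}
In particular, $|S|\le\lambda N$.
\end{theorem}

If $\sum a_i\ne0$, then translating $A$ moves a point missed by $S$ to the origin. This gives the following.

\begin{corollary}\label{c:free}
If \eqref{e} is not invariant, then the set $A$ in Theorem \ref{t:main} can be chosen to contain no solution to \eqref{e}.
\end{corollary}

Our second result concerns (C).

\begin{theorem}\label{t:pop}
Let $k\ge2$ and $c>0$. There is $\kappa>0$ such that for every sufficiently large $N$ there is a set $A\subseteq\Z_N$, $|A|\ge N^{1-c}$, with the following property. Every Bohr set of dimension at most $10^{-4}\log N$ and size at least $N^{1-10^{-4}}$ contains an element with at most $N^{-\kappa}|A|^{2k}/N$ representations in the form
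$$x_1+\dots+x_k-y_1-\dots-y_k,\qquad x_i,y_i\in A.$$
\end{theorem}

These results are negative. We do not settle the polynomial Bogolyubov conjecture, and we do not improve the exponent in Roth's theorem in any number of variables.

The closest earlier result is \cite[Theorem 4]{HKL}. It shows that the $k$-fold \emph{convolution} of a dense subset of $\F_2^n$ need not be nearly invariant under any subspace of codimension $o(L^{k/(k-1)})$. For $k\ge3$ the set used there satisfies $kA=\F_2^n$, so it leaves open the statements (A) and (B), which concern only the \emph{support} of the convolution. Our gap is quantitatively much smaller than theirs, but it occurs in the sumset itself. There is no conflict with \cite{KM}, where increments are excluded in a far stronger sense than \eqref{main1}.

The construction behind Theorem \ref{t:main} alternates two operations: requiring a property of all blocks of a vector, and requiring that some block vanishes. For two summands it is an additive version of the spread intersecting families of Lovett, Solomon and Zhang \cite{LSZ}; see also \cite{ALWZ,BK}. An induction on the number of summands that multiplies together very dense sets also appears in Ruzsa's work \cite{RuzsaMany}. The set in Theorem \ref{t:pop} is a level set of a Riesz product, in the spirit of Ruzsa's niveau sets \cite{RuzsaAP} and of the example in \cite{HKL}.

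We treat finite fields first, in Section \ref{sec:ff}, where the construction is easiest to see and the bounds are explicit. Section \ref{sec:Bohr} collects what we need about Bohr sets. In Section \ref{sec:trans} we compare Bohr sets with closed subgroups of a torus, and in Section \ref{sec:proof} we prove Theorem \ref{t:main}. The last section contains the proof of Theorem \ref{t:pop} and a discussion of the conjectures.

\section{Notation}

Let $\Z_N=\Z/N\Z$ and $\T=\mathbb R/\Z$. For $t\in\T$ we write $\|t\|$ for the distance from $t$ to $0$, and $e(t)=e^{2\pi it}$. We put $a\cdot A=\{ax:x\in A\}$, while $kA$ is the $k$-fold sumset. Logarithms are natural, $\E$ denotes an average, and $\mu$ is the Haar probability measure. Convolution is normalized by $\mu$. If $x=(x_1,\dots,x_m)\in G^m$, we call the $x_i$ the \emph{blocks} of $x$.

Let $G$ be $\F_p^n$ or $\T^n$. A \emph{flat} of codimension $r$ is a coset of a subspace of $\F_p^n$, or of a closed subgroup of $\T^n$, of dimension $n-r$. In $\T^n$ the codimension is the rank of the annihilator of the subgroup. In both cases the only flat of codimension $0$ is $G$. For a bounded real Borel function $g$ on $G$ put
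$$g^*(r)=\sup\{\E_{w\in W}\,g(w):\ W\text{ is a flat of codimension at most }r\}.$$
Convolving $g$ with a probability measure does not increase $g^*(r)$.

A Borel set $A\subseteq G$ of positive measure is \emph{$\lambda$-spread} if $(1_A)^*(r)\le e^{\lambda r}\mu(A)$ for all integers $r\ge0$. For a set $S$ of positive measure we write
$$g_S(t)=\mu(S\cap(S-t))/\mu(S).$$
The average of $g_S$ over a flat $W$ is the probability that $s+w\in S$, for independent uniform $s\in S$ and $w\in W$.

\section{Finite fields model}\label{sec:ff}

The first three lemmas will be needed again in Section \ref{sec:proof}. In them the groups are either all of the form $\F_p^b$ or all of the form $\T^b$.

\begin{lemma}\label{l:prod}
Let $g_i\ge0$ be bounded Borel functions on $G_i$, and let $g(x)=\prod_{i=1}^Mg_i(x_i)$. Then for every integer $r\ge 0$,
$$g^*(r)\le\max_{r_1+\dots+r_M=r}\ \prod_{i=1}^Mg_i^*(r_i).$$
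\end{lemma}

\begin{proof}
By induction we may assume $M=2$. Let $W$ be a flat of codimension $r'\le r$. Its projection to $G_1$ is a flat of some codimension $r_1\le r'$. The nonempty fibres of the projection are flats of codimension $r'-r_1$ in $G_2$. Average first over a fibre and then over the projection.
\end{proof}

\begin{lemma}\label{l:spread}
\emph{(a)} A Cartesian product of $\lambda$-spread sets is $\lambda$-spread.

\emph{(b)} If $A$ is $\lambda$-spread, $A'\subseteq A$ and $\mu(A')\ge(1-\tau)\mu(A)$ with $\tau\le1/2$, then $A'$ is $(\lambda+2\tau)$-spread.

\emph{(c)} A $\lambda$-spread set in dimension $n$ has measure at least $e^{-\lambda n}$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{l:prod}. In (b) there is nothing to check for $r=0$, and for $r\ge1$ we use $(1-\tau)^{-1}\le e^{2\tau}$. For (c), apply the definition to a single point of the set.
\end{proof}

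\begin{lemma}\label{l:power}
Let $G$ have dimension $b$, and let $E\subseteq G$ be a Borel set of measure $\sigma$. Suppose that $E$ has density at most $1/2$ on every flat of codimension at most $b/4$. Then $S=(G\setminus E)^M$ satisfies
$$g_S^*(bM/8)\le e^{-\sigma M/4}.$$
\end{lemma}

\begin{proof}
Put $S_0=G\setminus E$. If $W$ is a flat of codimension at most $b/4$, then
$$\E_{w\in W}\,g_{S_0}(w)=1-\frac1{\mu(S_0)}\int_E\E_{w\in W}1_{S_0}(y-w)\,d\mu(y)\le1-\frac\sigma2.$$
Also $g_{S_0}\le1$ everywhere, and $g_S(t)=\prod_ig_{S_0}(t_i)$. If $r_1+\dots+r_M\le bM/8$, then at least $M/2$ of the $r_i$ are at most $b/4$. By Lemma \ref{l:prod}, $g_S^*(bM/8)\le(1-\sigma/2)^{M/2}$.
\end{proof}

\begin{theorem}\label{t:ff}
Let $p$ be a prime, $k\ge2$ and $0<\lambda<1$. There is $c>0$ such that for infinitely many $n$ there is a set $A\subseteq\F_p^n$, of density $\alpha$ tending to $0$ as $n\to\infty$, with the following properties.
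\begin{itemize}
\item[\emph{(i)}] $A$ is $\lambda$-spread and $a\cdot A=A$ for all $a\in\F_p^*$.
\item[\emph{(ii)}] For every affine subspace $W$ of codimension at most $(8\lambda)^{-1}\log(1/\alpha)$,
$$|\{(s,w)\in kA\times W:\ s+w\in kA\}|\le\alpha^c|kA||W|.$$
\end{itemize}
In particular, $|kA|\le\alpha^cp^n$.
\end{theorem}

\begin{proof}
Let $q=p^m$ be so large that
$$m\ge4,\qquad 2(p+k)/q\le\lambda,\qquad 8k^2\log q\le q.$$
Put $G_1=\F_p^m$, fix a nonzero $f_1\in G_1$, and let $A_1=G_1\setminus\{af_1:a\in\F_p^*\}$. For $1\le j<k$ put $m_j=\lceil|G_j|\log q\rceil$ and define
$$G_{j+1}=G_j^{m_j},\qquad f_{j+1}=(f_j,\dots,f_j),\qquad A_{j+1}=\{x\in A_j^{m_j}:\text{ some block of }x\text{ is }0\}.$$
Each $A_j$ contains $0$ and is invariant under $\F_p^*$. We prove four further properties by induction on $j$.

\medskip
\emph{The set $A_j$ is $2(p+j)/q$-spread.} For $j=1$, apply Lemma \ref{l:spread}(b) to the $0$-spread set $G_1$. The proportion of elements of $A_j^{m_j}$ with no zero block is
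$$(1-1/|A_j|)^{m_j}\le1/q,$$
so the inductive step follows from parts (a) and (b) of the same lemma.

\medskip
\emph{We have $f_j\notin jA_j$.} This is clear for $j=1$. Suppose that $x_1+\dots+x_{j+1}=f_{j+1}$ with $x_i\in A_{j+1}$. In a block where $x_{j+1}$ vanishes, the other $j$ summands give $f_j\in jA_j$, a contradiction.

\medskip
\emph{We have $(j+1)A_j=G_j$.} This holds for $j=1$ because $A_1$ has density greater than $1/2$. Given $t\in G_{j+1}$, write each block of $t$ as a sum of $j+2$ elements of $A_j$. By the inductive hypothesis one summand in a prescribed position can be taken to be $0$. In the $i$th block, for $i\le j+2$, we prescribe the $i$th position. Then all $j+2$ summands of $t$ lie in $A_{j+1}$.

\medskip
\emph{The set $E_j=G_j\setminus jA_j$ has at most $|G_j|^{1/2}$ elements.} Write $|E_j|=|G_j|^{\theta_j}$, so that $\theta_1\le1/4$. Suppose that $j+1$ of the blocks of $t\in G_{j+1}$ lie in $jA_j$. We write the $i$th of these blocks as a sum of $j+1$ elements of $A_j$ with the $i$th summand zero, and treat the other blocks using $(j+1)A_j=G_j$. This shows that $t\in(j+1)A_{j+1}$. Hence an element of $E_{j+1}$ has at most $j$ blocks outside $E_j$, and
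$$|E_{j+1}|\le(m_j|G_j|)^j|E_j|^{m_j}.$$
Since $m_j\ge|G_j|\ge q$, we obtain $\theta_{j+1}\le\theta_j+2k(\log q)/q$. Thus $\theta_j\le1/2$ for all $j\le k$.

\medskip
Let $b=\dim G_k$ and $\sigma=|E_k|/|G_k|>0$. For $M\ge1$ put $A=A_k^M$ and $n=bM$. Property (i) follows from Lemma \ref{l:spread}(a), and part (c) of that lemma gives $\log(1/\alpha)\le\lambda n$. Moreover $kA=(G_k\setminus E_k)^M$. On a flat of codimension at most $b/4$ the set $E_k$ has density at most $p^{b/2-3b/4}\le1/2$. Therefore Lemma \ref{l:power} yields
$$g_{kA}^*(n/8)\le e^{-\sigma M/4}\le\alpha^c,\qquad c=\sigma/(4\lambda b),$$
which proves (ii). The last assertion is the case $W=\F_p^n$.
\end{proof}

The bounds are explicit. One can take $q=O_{p,k}(1/\lambda)$. Then $\dim G_2=O_p(q\log^2q)$, and each further step costs one exponential. Choosing $M=\lceil4\sigma^{-1}\log(1/\lambda)\rceil$ gives a $\lambda$-spread set with $|kA|\le\lambda p^n$ and
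\begin{equation}\label{tower}
\log(1/\alpha)\le\exp^{(k-1)}\big(C_{p,k}\,\lambda^{-1}\log^2(2/\lambda)\big),
\end{equation}
where $\exp^{(j)}$ is the $j$-fold iterated exponential.

\section{Basic properties of Bohr sets}\label{sec:Bohr}

\begin{definition}
Let $\gamma_1,\dots,\gamma_d\in\Z_N$ and $\rho_1,\dots,\rho_d\in(0,1]$. The set
$$B=\{x\in\Z_N:\ \|\gamma_ix/N\|<\rho_i\text{ for }1\le i\le d\}$$
is a \emph{Bohr set} of \emph{dimension} $d$ and \emph{radius} $\min\rho_i$. We write $B_\eta$ for the set obtained on replacing each $\rho_i$ by $\eta\rho_i$. Following Bourgain \cite{Bourgain}, we call $B$ \emph{regular} if
$$(1-100d|\eta|)|B|\le|B_{1+\eta}|\le(1+100d|\eta|)|B|\qquad\text{whenever }d|\eta|\le1/100.$$
We regard $\Z_N$ as a regular Bohr set of dimension $0$ and radius $1$.
\end{definition}

If $N$ is prime and $a\ne0$ in $\Z_N$, then $a\cdot B$ is a Bohr set of the same dimension and radius, and it is regular when $B$ is. The following facts are standard.

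\begin{lemma}\label{l:size}
A Bohr set of dimension $d$ and radius $\rho$ satisfies $|B|\ge(\rho/2)^dN$ and $|B_{1/3}|\ge6^{-d}|B|$.
\end{lemma}

\begin{proof}
Cut $\T$ into $\lceil1/\rho\rceil\le2/\rho$ equal half-open arcs, and classify $x\in\Z_N$ by the arcs containing the points $\gamma_ix/N$. Differences within a class lie in $B$, and the largest class gives the first bound. For the second, classify the elements of $B$ in the same way after cutting each interval $[-\rho_i,\rho_i)$ into six equal parts.
\end{proof}

\begin{lemma}\label{l:shift}
Let $B$ be regular of dimension $d$, let $0<d\eta\le1/100$ and let $v\in B_\eta$. Then for every function $h$ on $\Z_N$,
$$|\E_{b\in B}h(b+v)-\E_{b\in B}h(b)|\le200d\eta\|h\|_\infty.$$
\end{lemma}

\begin{proof}
Since $B+v\subseteq B_{1+\eta}$, we have $|B\setminus(B+v)|=|(B+v)\setminus B|\le100d\eta|B|$.
\end{proof}

\section{A transference lemma}\label{sec:trans}

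Fix $n\ge1$, put $Q=\lfloor N^{1/n}\rfloor$, and define a homomorphism $\varphi:\Z_N\to\T^n$ by
$$\varphi(x)=(x/N,\ Qx/N,\ \dots,\ Q^{n-1}x/N).$$
If $\xi\in\Z^n$ and $0<|\xi|_\infty<Q$, then $0<|\sum_j\xi_jQ^{j-1}|<N$. Hence
\begin{equation}\label{orth}
\E_{x\in\Z_N}\,e(\xi\cdot\varphi(x))=0\qquad(0<|\xi|_\infty<Q).
\end{equation}
By Weyl's criterion, $\varphi(\Z_N)$ becomes equidistributed in $\T^n$ as $N\to\infty$. The next lemma says that, seen through $\varphi$, a Bohr set of dimension $d$ is no more concentrated than a flat of codimension $d$.

\begin{lemma}\label{l:trans}
Let $F$ be a real trigonometric polynomial on $\T^n$ and let $0<\eps<1$. Suppose that $N$ is sufficiently large. Then for every regular Bohr set $B\subseteq\Z_N$ of dimension $d\le n$ and radius $\rho\ge N^{-1/(2n^2)}$, and every $x\in\Z_N$,
$$\E_{b\in B}\,F(\varphi(x+b))\le F^*(d)+\eps.$$
\end{lemma}

\begin{proof}
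For $d=0$ this follows from \eqref{orth}, so assume $d\ge1$. Let $\Xi\subseteq\Z^n$ be the set of frequencies of $F$, and put
$$K=\eps^{-1}\Big(1+\sum_{\xi\in\Xi}|\widehat F(\xi)|\Big),\qquad\eta=\frac1{400nK},\qquad J=\lfloor N^{2/(3n)}\rfloor,\qquad\theta=\frac KJ.$$
Call $v\in\Z_N$ \emph{bad} if there are linearly independent $\xi_0,\dots,\xi_d\in\Xi$ with $\|\xi_i\cdot\varphi(v)\|\le\theta$ for all $i$.

We first count the bad elements. Let $R=\lfloor1/(2\theta)\rfloor$ and $\Phi(t)=(\sin\pi Rt/R\sin\pi t)^2$. This is a nonnegative trigonometric polynomial of degree less than $R$ and mean $1/R\le4\theta$, and $\Phi(t)\ge4/\pi^2$ for $\|t\|\le\theta$. If $\xi_0,\dots,\xi_d\in\Xi$ are independent, every nontrivial combination $\sum h_i\xi_i$ with $|h_i|<R$ is nonzero and has entries $O(J)=o(Q)$. So \eqref{orth} gives
$$\E_{v\in\Z_N}\prod_{i=0}^d\Phi(\xi_i\cdot\varphi(v))=R^{-d-1}.$$
It follows that there are at most $(10|\Xi|\theta)^{d+1}N=O(J^{-d-1}N)$ bad elements. Here and below the implied constants do not depend on $N$ or $B$. On the other hand, by Lemma \ref{l:size},
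$$|B_{\eta/J}|\ge\Big(\frac{\rho\eta}{2J}\Big)^dN\gg N^{-1/(2n)}J^{-d}N.$$
As $J/N^{1/(2n)}\to\infty$, we can choose $v\in B_{\eta/J}$ which is not bad.

Let $\Lambda\le\Z^n$ be generated by those $\xi\in\Xi$ with $\|\xi\cdot\varphi(v)\|\le\theta$. Its rank is at most $d$, so its annihilator $H\le\T^n$ has codimension at most $d$. Therefore
$$F_H(y):=\sum_{\xi\in\Lambda}\widehat F(\xi)e(\xi\cdot y)=\E_{h\in H}F(y+h)\le F^*(d)\qquad(y\in\T^n).$$
For $\xi\in\Xi\setminus\Lambda$, summing a geometric series gives $|\E_{1\le j\le J}\,e(j\xi\cdot\varphi(v))|\le1/(2J\theta)=1/(2K)$. Thus for every $y\in\T^n$,
$$\E_{1\le j\le J}\,F(y+j\varphi(v))\le\E_{1\le j\le J}\,F_H(y+j\varphi(v))+\eps/2\le F^*(d)+\eps/2.$$
We average this over $y=\varphi(x+b)$, $b\in B$. Since $jv\in B_\eta$ for $1\le j\le J$, Lemma \ref{l:shift} removes the shift $jv$ at a cost of at most $200n\eta\|F\|_\infty\le\eps/2$.
\end{proof}

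\section{Proof of the main result}\label{sec:proof}

We first carry out the construction of Section \ref{sec:ff} on a torus. A vanishing block is replaced by a block in a small neighbourhood of $0$.

\begin{proposition}\label{p:torus}
Let $k\ge2$, let $a_1,\dots,a_k$ be nonzero integers and let $\lambda,\beta>0$. There exist $n$ and an open $\lambda$-spread set $\cA\subseteq\T^n$ such that $\cS=a_1\cdot\cA+\dots+a_k\cdot\cA$ satisfies $g_\cS^*(n/8)\le\beta$.
\end{proposition}

\begin{proof}
Put $\tau=\min(1/8,\lambda/2k)$. Let
$$I=\{x\in\T:\|a_1x-1/2\|\le\delta\},\qquad I'=\bigcup_{i=1}^ka_i\cdot I,$$
where $\delta>0$ is so small that both sets have measure at most $\tau$. Then $0\notin I$. We define open sets $\cA_j\subseteq\T^{n_j}$ containing $0$, and points $f_j\in\T^{n_j}$, such that
\begin{equation}\label{miss}
f_j\notin a_1\cdot\overline{\cA_j}+\dots+a_j\cdot\overline{\cA_j}.
\end{equation}
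Start with $n_1=1$, $\cA_1=\T\setminus I$ and $f_1=1/2$. Suppose that $\cA_j$ has been defined and $j<k$. The set in \eqref{miss} is compact, so there is an open neighbourhood $Z_j\subseteq\cA_j$ of $0$ with
\begin{equation}\label{miss2}
f_j\notin a_1\cdot\overline{\cA_j}+\dots+a_j\cdot\overline{\cA_j}+a_{j+1}\cdot\overline{Z_j}.
\end{equation}
Choose $m_j\ge4k^2$ with $(1-\mu(Z_j))^{m_j}\le\tau$, and put $n_{j+1}=m_jn_j$,
$$f_{j+1}=(f_j,\dots,f_j),\qquad\cA_{j+1}=\{x\in\cA_j^{m_j}:\text{ some block of }x\text{ lies in }Z_j\}.$$
Every point of $\overline{\cA_{j+1}}$ has all its blocks in $\overline{\cA_j}$ and some block in $\overline{Z_j}$. Looking at such a block of the last summand, we see that \eqref{miss2} implies \eqref{miss} for $j+1$. By Lemma \ref{l:spread} and induction, $\cA_j$ is $2j\tau$-spread.

Next we show that the sumset misses very little. Let $\cE_1=I'$, and let $\cE_{j+1}$ consist of the points of $(\T^{n_j})^{m_j}$ with at most $j$ blocks outside $\cE_j$. We claim that for all $b_1,\dots,b_{j+1}\in\{a_1,\dots,a_k\}$,
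\begin{equation}\label{cover}
\sum_{i=1}^{j}b_i\cdot\cA_j\supseteq\T^{n_j}\setminus\cE_j\qquad\text{and}\qquad\sum_{i=1}^{j+1}b_i\cdot\cA_j=\T^{n_j}.
\end{equation}
Multiplication by $b_i$ is surjective on $\T$, so $b_i\cdot\cA_1\supseteq\T\setminus I'$. This set has measure greater than $1/2$, which proves both statements for $j=1$.

Assume \eqref{cover} for $j$. A point outside $\cE_{j+1}$ has $j+1$ blocks outside $\cE_j$. By the first statement, the $i$th of these blocks can be represented with the $i$th summand equal to $0\in Z_j$. By the second statement, all the other blocks can be represented too. Each of the $j+1$ resulting summands lies in $\cA_{j+1}$. For an arbitrary point and $j+2$ summands, we use the second statement to make the $i$th summand vanish in the $i$th block, for each $i\le j+2$. This proves the claim.

Let $b=n_k$, and let $E$ be the complement of the open set $\sum_{i=1}^ka_i\cdot\cA_k$. By \eqref{miss}, $E$ contains a neighbourhood of $f_k$, so $\sigma=\mu(E)>0$. By \eqref{cover} we have $E\subseteq\cE_k$. Hence every point of $E$ has at least
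$$b\prod_{j<k}(1-j/m_j)\ge3b/4$$
of its coordinates in $I'$. Consequently $1_E(x)\le2^{-3b/4}\prod_{i=1}^b(1+1_{I'}(x_i))$. Each factor has mean at most $9/8$ and is bounded by $2$. By Lemma \ref{l:prod}, the density of $E$ on a flat of codimension at most $b/4$ is at most
$$2^{-3b/4}\,2^{b/4}\,(9/8)^b<(4/5)^b<1/2.$$
Now take $\cA=\cA_k^M$ with $e^{-\sigma M/4}\le\beta$, and apply Lemmas \ref{l:spread}(a) and \ref{l:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Dividing the $a_i$ by their greatest common divisor only dilates $S$. So we may assume that $\sum a_ic_i=1$ for some integers $c_i$. Put $\lambda'=\lambda/16$. Let $\cA,\cS\subseteq\T^n$ be given by Proposition \ref{p:torus} with both parameters equal to $\lambda'$. Write $U_\delta=(-\delta,\delta)^n$ and
$$\cK_\delta=\{y\in\T^n:\ y+U_\delta\subseteq\cA\}.$$
These sets are compact and increase to $\cA$ as $\delta\to0$. Fix $\delta>0$ such that $\mu(\cK_{2\delta})>e^{-\lambda'}\mu(\cA)$ and such that $\mathcal T=\sum a_i\cdot\cK_{2\delta}$ has measure greater than $\mu(\cS)/2$. We define
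$$A=\varphi^{-1}(\cK_\delta).$$
From now on $N$ is sufficiently large in terms of all these choices.

\medskip
\emph{The sizes of $A$ and $S$.} The set $\cK_\delta$ contains the open set $\cK_{2\delta}+U_\delta$. By equidistribution and Lemma \ref{l:spread}(c),
\begin{equation}\label{alpha}
\alpha\ge e^{-\lambda'}\mu(\cA)\ge e^{-\lambda'(n+1)}\ge e^{-\lambda n/8}.
\end{equation}
Let $\zeta>0$ be small in terms of $\delta$, the $a_i$ and the $c_i$. Suppose that $\varphi(t)\in\sum a_iy_i+U_\zeta$ with $y_i\in\cK_{2\delta}$. Choose $x_i'\in\Z_N$ with $\varphi(x_i')\in y_i+U_\zeta$, and put
$$u=t-\sum a_ix_i',\qquad x_i=x_i'+c_iu.$$
Then $\sum a_ix_i=t$, and $\varphi(u)\in U_{O(\zeta)}$. Hence $\varphi(x_i)\in y_i+U_\delta$, and so $x_i\in A$. Thus $S\supseteq\varphi^{-1}(\mathcal T+U_\zeta)$, and equidistribution gives
\begin{equation}\label{sizeS}
|S|\ge\mu(\cS)N/2.
\end{equation}
We take $c=\min(e^{-\lambda n/8},1/(2n^2))$, and let $B$ be as in the theorem.

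\medskip
\emph{Proof of \eqref{main1}.} The inequality is trivial if $d=0$. By \eqref{alpha} it is also trivial if $d>n/8$. Otherwise, let $F$ be the convolution of $1_\cA$ with a Fej\'er kernel on $\T^n$. Since $\cK_\delta$ is a compact subset of the open set $\cA$, we can fix the order of the kernel so that $F\ge e^{-\lambda'}$ on $\cK_\delta$. We also have $F\ge0$ and $F^*(d)\le e^{\lambda'd}\mu(\cA)$. Lemma \ref{l:trans}, with $\eps=(e^{\lambda'}-1)\mu(\cA)$, gives
$$\frac{|A\cap(x+B)|}{|B|}\le e^{\lambda'}\big(e^{\lambda'd}\mu(\cA)+\eps\big)\le e^{\lambda'(d+2)}\mu(\cA)\le e^{\lambda'(d+3)}\alpha\le e^{\lambda d}\alpha.$$

\medskip
\emph{Proof of \eqref{main2}.} By \eqref{alpha} we have $d\le n/8$. The set $\varphi(S)$ lies in $\sum a_i\cdot\cK_\delta$, which is a compact subset of the open set $\cS$. So the convolution $P$ of $1_\cS$ with a Fej\'er kernel of suitable fixed order satisfies $1_S\le2P\circ\varphi$. Put
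$$\Psi(t)=\int P(y)P(y+t)\,d\mu(y).$$
This trigonometric polynomial is the convolution of $\mu(\cS)g_\cS$ with a probability measure, and therefore $\Psi^*(d)\le\lambda'\mu(\cS)$. By \eqref{orth},
$$\E_{x\in\Z_N}1_S(x)1_S(x+b)\le4\,\E_{x\in\Z_N}P(\varphi(x))P(\varphi(x)+\varphi(b))=4\Psi(\varphi(b)).$$
We average over $b\in B$, apply Lemma \ref{l:trans} with $\eps=\lambda'\mu(\cS)$, and use \eqref{sizeS}. This gives
$$\frac{|\{(s,b)\in S\times B:s+b\in S\}|}{N|B|}\le8\lambda'\mu(\cS)\le\frac{\lambda|S|}N,$$
as required. Taking $B=\Z_N$ yields $|S|\le\lambda N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:free}]
Choose $t\notin S$ and replace $A$ by $A-(\sum a_i)^{-1}t$. The new sumset is $S-t$, which does not contain $0$. The inequalities \eqref{main1} and \eqref{main2} are unaffected by translation.
\end{proof}

\section{The polynomial Bogolyubov conjecture and linear equations}\label{sec:PFR}

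We first explain how (A) and (B) would imply the conjecture in $\F_2^n$. Given $A$ of density $\alpha$, choose a flat $W$ maximizing $e^{-\lambda\operatorname{codim}W}|A\cap W|/|W|$. Then $\operatorname{codim}W\le\lambda^{-1}\log(1/\alpha)$, and $A\cap W$ is a translate of a set that is $\lambda$-spread in the subspace $W-W$. Suppose that, for some fixed $k$ and $\lambda$, every $\lambda$-spread set had a $k$-fold sumset of density greater than $1/2$. Then $2kA$ would contain $W-W$.

Similarly, suppose that $V$ is a subspace and that $s+v\in kA$ for more than half of the pairs $(s,v)\in kA\times V$. Then $kA$ occupies more than half of some coset of $V$, and $V\subseteq2kA$.

Theorem \ref{t:ff} rules out both arguments. It also restricts the form that a proof of the conjecture can take. For the sets constructed there, and any subspace $V$ of codimension at most $(8\lambda)^{-1}\log(1/\alpha)$, the cosets of $V$ contained in $kA$ cover at most a proportion $\alpha^c$ of $kA$. We do not know whether the tower in \eqref{tower} is necessary.

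We turn to (C). Conjecture 7.2 of \cite{SS} states that if $A,A'\subseteq\Z_N$ have size at least $N^{1-c}$, then $A-A+A'-A'$ contains a Bohr set $B$ of dimension $\delta_c\log N$ and size $\gg N^{1-c'}$, where $\delta_c,c'\to0$ as $c\to0$. It further states that every element of $B$ has $\gg|A|^2|A'|^2/N$ representations. Theorem \ref{t:pop}, with $k=2$ and $A'=A$, shows that this is false. The conjecture was used in \cite{SS} to obtain a power saving for certain equations of genus at least two. That consequence is nevertheless true, by a theorem of Gir\~ao, Hurley, Illingworth and Michel \cite{GHIM}.

We need to know that a threefold sumset comes close to a prescribed string of digits. The proof is a digit-by-digit coupling of the kind introduced by Marton \cite{Marton}.

\begin{lemma}\label{l:digits}
Let $X\subseteq\Z_{4^n}$ have density at least $4^{-\gamma n}$. Then $X+X+X$ contains an element with at most $40\gamma n$ of its $n$ base $4$ digits different from $1$.
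\end{lemma}

\begin{proof}
We choose the digits of three elements of $X$ simultaneously, starting from the least significant. After $i$ steps, let $X_1,X_2,X_3\subseteq X$ be the sets of elements consistent with the three strings chosen so far, and put
$$\Pi=\prod_{l=1}^3\frac{|X_l|}{4^{n-i}}.$$
Initially $\Pi\ge4^{-3\gamma n}$, and always $\Pi\le1$. Let $p_l$ be the distribution of the next digit of a uniform element of $X_l$. Choosing the digits $d_1,d_2,d_3$ multiplies $\Pi$ by $\prod_l4p_l(d_l)$.

Suppose first that $|4p_l(d)-1|\le1/3$ for all $l$ and $d$. The carry into the current position is already known. So the condition that the current digit of the sum equals $1$ prescribes $d_1+d_2+d_3$ modulo $4$. On the $16$ triples satisfying this condition,
$$\pi(d_1,d_2,d_3)=\frac1{16}\Big(1+\sum_{l=1}^3(4p_l(d_l)-1)\Big)$$
is a probability distribution with marginals $p_1,p_2,p_3$. Hence
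$$\E_\pi\sum_l\log(4p_l(d_l))=\sum_l\sum_dp_l(d)\log(4p_l(d))\ge0.$$
We can therefore make the current digit of the sum equal to $1$ without decreasing $\Pi$.

Otherwise $\max_d4p_l(d)\ge10/9$ for some $l$. In this case we choose the most likely digit in each $X_l$, which multiplies $\Pi$ by at least $10/9$. This happens at most $3\gamma n\log4/\log(10/9)\le40\gamma n$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pop}]
We may assume that $c\le1/2$. Put $\eps=c/2$, and define $n$ by $4^n\le N<4^{n+1}$. Consider the Riesz product
$$f(x)=\prod_{j=0}^{n-1}\big(1+2\eps\cos(2\pi4^jx/N)\big).$$
The frequencies $\sum\delta_j4^j$, with $\delta_j\in\{0,\pm1\}$, are distinct modulo $N$, and the corresponding Fourier coefficients are $\eps^{\sum|\delta_j|}$. So $f$ is even, it has mean $1$, and its $2k$-fold convolution is
\begin{equation}\label{riesz}
f^{*2k}(x)=\prod_{j=0}^{n-1}\big(1+2\eps^{2k}\cos(2\pi4^jx/N)\big)\le\exp\Big(2\eps^{2k}\sum_{j=0}^{n-1}\cos(2\pi4^jx/N)\Big).
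\end{equation}
Since $2^{-n}\le f\le(1+2\eps)^n\le2^n$, one of the sets $A=\{x:2^i\le f(x)<2^{i+1}\}$ satisfies $\E f1_A\ge1/(3n)$. For large $N$ its density $\alpha$ satisfies
$$\alpha\ge\frac{(1+2\eps)^{-n}}{3n}\ge N^{-c},\qquad\frac{1_A}\alpha\le6nf.$$
Consequently the number of representations of any $t\in\Z_N$ in the required form is at most
\begin{equation}\label{reps}
(6n)^{2k}f^{*2k}(t)\,|A|^{2k}/N.
\end{equation}

Let $B$ be a Bohr set as in the theorem. By Lemma \ref{l:size}, $B_{1/3}$ has density at least $N^{-3\cdot10^{-4}}$. Identify $\Z_N$ with $\{0,\dots,N-1\}$, and let $X\subseteq\Z_{4^n}$ be the image of $B_{1/3}$ under the map $x\mapsto\lfloor4^nx/N\rfloor$. This map is at most four-to-one, so $X$ has density at least $4^{-n/1600}$ for large $N$. Lemma \ref{l:digits} gives $u\in X+X+X$ with at most $n/40$ digits different from $1$. Adding three corresponding elements of $B_{1/3}$, we obtain $t\in B$ with
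$$\|t/N-u/4^n\|\le3\cdot4^{-n}.$$

For all but at most $n/20+1$ values of $j\in\{0,\dots,n-1\}$, the base $4$ expansion of the fractional part of $4^ju/4^n$ begins with two digits $1$. This fractional part then lies in $[5/16,6/16)$, so that $\cos(2\pi4^ju/4^n)\le-1/3$. Replacing $u/4^n$ by $t/N$ changes the sum of the $n$ cosines by at most $\sum_{j<n}6\pi4^{j-n}\le2\pi$. Thus, for large $N$,
$$\sum_{j=0}^{n-1}\cos(2\pi4^jt/N)\le-\frac n3+\frac43\Big(\frac n{20}+1\Big)+2\pi\le-\frac n5.$$
By \eqref{riesz} and \eqref{reps}, the element $t$ has at most
$$(6n)^{2k}e^{-2\eps^{2k}n/5}\,|A|^{2k}/N$$
representations. This proves the theorem with $\kappa=\eps^{2k}/4$.
\end{proof}

\end{document}
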